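\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Spin}{\mathrm{Spin}}
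\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Prime Points in Thin Groups:\\ Linear Forms and Cusps of Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Bourgain--Gamburd--Sarnak conjecture for products of arbitrarily many non-parallel affine forms on a large class of thin groups. The class contains explicit thin subgroups of $\Sp_4(\Z)$ and $\SL_4(\Z)$, the groups of hyperbolic two-bridge knots, the spin cover of the Soddy group, and the non-uniform non-arithmetic Deligne--Mostow lattices. A variant applies to the Apollonian group. Nothing is assumed about the critical exponent or the spectral gap. The results follow from a general criterion: two suitable unipotent elements sweep out a surface on which primes can be counted, and the group moves this surface to a position free of local obstructions.
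\end{abstract}

\tableofcontents

\section{Introduction and main results}\label{sec:intro}

\emph{Dickson's conjecture} predicts that the forms $a_1n+b_1,\dots,a_kn+b_k$ are simultaneously prime infinitely often, unless some prime divides their product for every $n$. It is open for all $k\ge2$. The picture changes once there is a second variable. By the work of Green, Tao and Ziegler \cite{GT1,GT2,GTZ}, forms $a_is+b_it+c_i$ with pairwise independent linear parts are simultaneously prime on a Zariski-dense subset of $\Z^2$, under the same local condition. Both statements concern the orbit of a point of $\Z^k$ under a group of translations, of rank one in the first case and of rank two in the second.

Bourgain, Gamburd and Sarnak \cite{BGS} proposed to replace the translations by a group of matrices. Let $G\subset\GL_N$ be a semisimple group defined over $\Q$, and let $\Gamma$ be a Zariski-dense subgroup of $G(\Z)=G\cap\GL_N(\Z)$. One calls $\Gamma$ \emph{thin} if its index in $G(\Z)$ is infinite. For $f\in\Q[G]$, the pair $(\Gamma,f)$ is \emph{primitive} if $f$ is integral on $\Gamma$ and takes a value coprime to any given positive integer. The \emph{saturation number} $r_0(\Gamma,f)$ is the smallest $r$ for which the elements $\gamma$ such that $f(\gamma)$ has at most $r$ prime factors form a Zariski-dense subset of $G$. Factors are counted with multiplicity, and throughout this paper a prime may have either sign.

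\begin{conj}[{\cite[Conj.~1.4]{BGS}}]
Suppose that $G$ is connected, simply connected and absolutely almost simple. If $f$ has $k\ge1$ irreducible factors in $\Q[G]$ and $(\Gamma,f)$ is primitive, then $r_0(\Gamma,f)=k$.
\end{conj}

The affine sieve shows that $r_0$ is finite \cite{BGS,SGS}, but it does not produce primes. For arithmetic groups, instances of the conjecture with many factors were obtained by Nevo and Sarnak \cite{NS} and by Horesh and Nevo \cite{HN}, who solve linear equations in primes on fibres of the orbit. For thin groups far less is known. Prime values of a single form follow from local-global theorems for various orbits \cite{BK1,BK2,FSZ,Ko}, and Sarnak reached two forms.

\begin{thm}[\cite{Sa1}]
A primitive integral Apollonian packing contains infinitely many pairs of tangent circles whose curvatures are both prime.
\end{thm}

With more factors, the available results for thin groups are upper bounds for the number of prime points and lower bounds for the number of almost prime points \cite{KO,MO,Sk}. We know of no earlier determination of $r_0(\Gamma,f)$ in which $\Gamma$ is thin and $f$ has more than two factors. Our purpose is to determine it for every number of factors, in a setting that corresponds to the translation groups of rank two above. We need three notions.

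\begin{defn}\label{def:basic}
Let $G\subset\GL_N$ be a connected semisimple group over $\Q$, with simply connected cover $\widetilde G$, and let $\cA\subset\mathrm{Mat}_N(\Q)$ be the linear span of $G(\Q)$.
\begin{enumerate}
\item $G$ is \emph{fundamental} if it acts irreducibly on $\Q^N$, and the highest weight of each irreducible constituent of $\CC^N$ is a fundamental weight of $\widetilde G$.
\item Two unipotent matrices $u,w$ form a \emph{cusp pair} if $\log u$ and $\log w$ are linearly independent, $\rank(w-I)\ge2$, and
\[
(u-I)(w-I)=(w-I)^2=0 .
\]
\item A \emph{product of $k$ non-parallel forms} is a polynomial $f=cf_1\cdots f_k$, where $c\in\Q^\times$ and the $f_i$ are affine forms in the matrix entries, with integer coefficients, whose linear parts are non-zero and pairwise non-proportional on $\cA$.
\end{enumerate}
\end{defn}

\begin{mainthm}\label{thm:general}
Let $G$ be fundamental, and let $\Gamma\subset G(\Z)$ be a Zariski-dense subgroup that contains a cusp pair. Let $f=cf_1\cdots f_k$ be a product of $k$ non-parallel forms such that $(\Gamma,f)$ is primitive. Then $r_0(\Gamma,f)=k$.

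More precisely, there are positive integers $m_i$ with $f=\pm\prod_i(f_i/m_i)$ such that the elements $\gamma\in\Gamma$ for which all the numbers $f_i(\gamma)/m_i$ are prime are Zariski-dense in $G$.
\end{mainthm}

If $c=1$ then every $m_i$ is $1$. Primitive polynomials of this kind exist for every $\Gamma$ and every $k$: take $f_i(g)=1+\ell_i(g-I)$ with non-proportional integral linear forms $\ell_i$.

Our first family of examples is explicit. Put
\[
S_1=\sm100{-1},\qquad S_2=\sm0110,\qquad T_1=\sm1002,\qquad T_2=\sm0{-1}20,
\]
fix an integer $n\ge2$, and consider the $4\times4$ matrices
\begin{equation}\label{eq:gens}
u_j=\begin{pmatrix}I&nS_j\\0&I\end{pmatrix},\qquad
v_j=\begin{pmatrix}I&0\\nT_j&I\end{pmatrix}\qquad(j=1,2).
\end{equation}

\begin{mainthm}\label{thm:sp4}
The group $\langle u_1,u_2,v_1\rangle$ is thin in $\Sp_4(\Z)$, the group $\langle u_1,u_2,v_1,v_2\rangle$ is thin in $\SL_4(\Z)$, and the conclusion of Theorem \ref{thm:general} holds for both. In particular, the orbit of $(1,1,1,1)$ under either group contains a Zariski-dense set of vectors with four prime coordinates.
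\end{mainthm}

The second family comes from hyperbolic $3$-manifolds. For a number field $K$ we let $\Res_{K/\Q}\SL_2$ act on the lattice $\cO_K^2$. The forms are then affine forms in the $4[K:\Q]$ integer coordinates of the entries.

\begin{mainthm}\label{thm:klein}
The conclusion of Theorem \ref{thm:general} holds for every subgroup of $\SL_2(\cO_K)$ that is Zariski-dense in $\Res_{K/\Q}\SL_2$ and has a non-cyclic unipotent subgroup.
\end{mainthm}

This applies to the group of every hyperbolic two-bridge knot, and all of these are thin except that of the figure-eight knot (Example \ref{ex:knots}). The third family consists of groups of isometries of real and complex hyperbolic spaces.

\begin{mainthm}\label{thm:hyp}
Let $F$ be a number field. The conclusion of Theorem \ref{thm:general} holds for a Zariski-dense subgroup $\Gamma\subset G(\Z)$ in each of the following cases.
\begin{enumerate}
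\item $q$ is a quadratic form over $F$ of signature $(n,1)$ at some real place, $n\ge4$; $G$ is the image of $\Res_{F/\Q}\Spin(q)$ in a $\Q$-irreducible constituent of its action on the even Clifford algebra by left multiplication; and $\Gamma$ has a non-cyclic unipotent subgroup.
\item $h$ is a Hermitian form over a quadratic extension $E/F$, of signature $(n,1)$ at some archimedean place, $n\ge2$; $G=\Res_{F/\Q}\SU(h)$ acts on $E^{n+1}$; and $\Gamma$ has a non-abelian unipotent subgroup.
\end{enumerate}
\end{mainthm}

The Apollonian group has only cusps of rank one, so it contains no cusp pair. Its spin cover does contain a congruence subgroup of $\SL_2(\Z)$ (Example \ref{ex:apollonian}), and this suffices for forms in one column.

\begin{mainthm}\label{thm:apollonian}
Let $\Gamma\subset\SL_2(\cO_K)$ be Zariski-dense in $\Res_{K/\Q}\SL_2$ and contain a congruence subgroup of $\SL_2(\Z)$. Then the conclusion of Theorem \ref{thm:general} holds whenever the forms $f_i$ depend only on the first column.
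\end{mainthm}

\begin{rem}
Two ideas in the proof are borrowed. Sarnak \cite{Sa1} finds primes in a thin orbit by restricting to a subgroup whose orbits are parametrized by polynomials. The papers \cite{NS,HN} restrict to fibres on which the problem is linear, and choose the fibres so that the coefficients are coprime. There the coefficients can be prescribed one variable at a time by Dirichlet's theorem. In a thin group they cannot, and Sections \ref{sec:families} and \ref{sec:transversal} supply a substitute.
\end{rem}

\paragraph{Relation to the conjecture.}
By Lemma \ref{lem:irreducible}, each $f_i$ is irreducible on $\widetilde G$, so $k$ is the number of factors that appears in the conjecture. When $G$ is simply connected and absolutely almost simple, as in Theorem \ref{thm:sp4}, we therefore obtain instances of the conjecture exactly as it is stated. In the other cases we obtain the same assertion for a wider class of groups $G$.

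The conjecture as a whole remains open. It contains the twin prime conjecture as the case $f=f_1(f_1+2)$, which is why parallel forms are excluded. Our method also says nothing about groups without unipotent elements, or about the curvatures in a packing, which are quadratic in the coordinates used here.

\section{The method of proof: prime values along a cylinder}\label{sec:analytic}

\begin{defn}
A \emph{cylinder} of degree $d\ge1$ in $\Z^N$ is a map
\[
\cC(s,t)=y_0+sy_1+\dots+s^dy_d+tz,
\]
where $y_0,\dots,y_d,z\in\Z^N$ and the vectors $y_d,z$ are linearly independent. Their span is the \emph{leading plane} of $\cC$.
\end{defn}

A cusp pair will give a cylinder inside $\Gamma$. The restriction of an affine form to a cylinder has the shape $at+P(s)$, and the following result finds simultaneous prime values of such polynomials.

\begin{prop}\label{prop:primes}
Let $\psi_i(s,t)=a_it+P_i(s)$ for $1\le i\le k$, where $a_i$ is a non-zero integer and $P_i\in\Z[s]$ has degree at most $d$. Let $b_i$ be the coefficient of $s^d$ in $P_i$. Assume that $a_ib_j\ne a_jb_i$ for $i\ne j$, and that no prime divides all the values of $\psi_1\cdots\psi_k$. Then the points of $\Z^2$ at which every $\psi_i$ is prime are Zariski-dense in $\Af^2$.
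\end{prop}

For $d=1$ this is the theorem of Green, Tao and Ziegler. Higher degree is needed for the complex hyperbolic groups. When all the $a_i$ equal $1$, the result is due to Tao and Ziegler \cite{TZ}. To allow different $a_i$ we follow the proof of Matthiesen, Ter\"av\"ainen and Wang \cite{MTW}, which has two ingredients.

\paragraph{Notation: Gowers norms.}
For a finitely supported function $F:\Z\to\R$ and an interval $J$, put
\[
\|F\|_{U^\nu}^{2^\nu}=\sum_{x\in\Z}\sum_{h\in\Z^\nu}\prod_{\omega\in\{0,1\}^\nu}F(x+\omega\cdot h),
\qquad
\|F\|_{U^\nu(J)}=\frac{\|F1_J\|_{U^\nu}}{\|1_J\|_{U^\nu}} .
\]

\begin{thm}[{\cite[Prop.~3.1]{MTW}, after Peluse \cite{Pe}}]\label{thm:gvn}
Let $R_1,\dots,R_k\in\Z[s]$ have degree $d\ge1$ and distinct leading coefficients. Let $1\le j\le k$, and let $C$ be a large constant. There are $\nu\ge1$ and $\kappa>0$ such that, for all large $S$ and all functions $F_0,\dots,F_k:\Z\to[-1,1]$ supported on $J=[-CS^d,CS^d]$,
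\[
\Big|\sum_{x\in\Z}\sum_{1\le s\le S}F_0(x)\prod_{i=1}^kF_i(x+R_i(s))\Big|
\ll S^{d+1}\big(S^{-1}+\|F_j\|_{U^\nu(J)}\big)^{\kappa}.
\]
\end{thm}

\begin{thm}[Leng \cite{Le}, using \cite{LSS}]\label{thm:leng}
Let $\Lambda$ be the von Mangoldt function, let $W$ be the product of the primes up to $\exp((\log X)^{1/10})$, and put $\Lambda_W(x)=\frac{W}{\varphi(W)}1_{\gcd(x,W)=1}$. For every $\nu\ge1$ and $A>0$,
\[
\|\Lambda-\Lambda_W\|_{U^\nu([1,X])}\ll_{\nu,A}(\log X)^{-A}.
\]
\end{thm}

Leng's estimate, which is restated in \cite[Prop.~4.6]{MTW}, has a correction to $\Lambda_W$ for a possible Siegel zero. By \cite[Thm.~2.5]{TT}, the norm of this correction is bounded by a negative power of the exceptional modulus. By Siegel's theorem that modulus exceeds any fixed power of $\log X$, which gives the form above.

\begin{proof}[Proof of Proposition \ref{prop:primes}]
We may change the signs of the $\psi_i$, and substitute $t+cs^d$ for $t$ with a large integer $c$. Neither operation affects the hypotheses or the conclusion, so we assume that all $a_i$ and $b_i$ are positive. Put $a=a_1\cdots a_k$ and $e_i=a/a_i$. Then
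\[
e_i\psi_i(s,t)=at+R_i(s),\qquad R_i=e_iP_i,
\]
and the $R_i$ have degree $d$ and distinct leading coefficients $ab_i/a_i$.

Choose a positive integer $C_0$ such that $|P_i(s)|\le C_0s^d$ for all $s\ge1$. For a large integer $S$ let
\[
B=\{(s,t)\in\Z^2:\ 1\le s\le S,\ \ C_0S^d<t\le2C_0S^d\}.
\]
On $B$ we have $1\le\psi_i\le X$, where $X=3aC_0S^d$.

Let $g_1,\dots,g_k$ be functions supported on $[1,X]$. Define $F_i(e_ix)=g_i(x)$, and $F_i=0$ off the multiples of $e_i$. Let $F_0$ be the indicator function of $\{at: C_0S^d<t\le2C_0S^d\}$. Then $\|F_i\|_{U^\nu}=\|g_i\|_{U^\nu}$, and
\[
\sum_{(s,t)\in B}\prod_ig_i(\psi_i(s,t))=\sum_{x\in\Z}\sum_{1\le s\le S}F_0(x)\prod_iF_i(x+R_i(s)).
\]
Both $\Lambda$ and $\Lambda_W$ are at most $\log X$ on $[1,X]$. We replace $\Lambda$ by $\Lambda_W$ in one factor at a time, and apply Theorems \ref{thm:gvn} and \ref{thm:leng} to the functions divided by $\log X$. With $A$ large, this gives
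\begin{equation}\label{eq:model}
\sum_B\prod_i\Lambda(\psi_i)=\sum_B\prod_i\Lambda_W(\psi_i)+O\Big(\frac{S^{d+1}}{\log S}\Big).
\end{equation}

Let $\rho(q)$ be the proportion of pairs $(s,t)$ modulo $q$ for which $q\mid\psi_1\cdots\psi_k$. This function is multiplicative. We have $\rho(p)<1$ for every prime $p$, and $\rho(p)\le k/p$ when $p\nmid a$. For $q\le S$, the number of points of $B$ with $q\mid\psi_1\cdots\psi_k$ is $\rho(q)|B|+O(q|B|/S)$. The prime factors of $W$ are of size $S^{o(1)}$. Hence the fundamental lemma of the sieve \cite[Thm.~6.9]{FI}, at level $S^{1/3}$, gives
\[
\sum_B\prod_i\Lambda_W(\psi_i)\gg|B|\prod_{p\mid W}\frac{1-\rho(p)}{(1-1/p)^{k}}\gg S^{d+1}.
\]

By \eqref{eq:model}, all the $\psi_i$ are prime powers at $\gg S^{d+1}(\log S)^{-k}$ points of $B$. Since each $\psi_i$ is injective in $t$, proper prime powers occur at only $O(S^{1+d/2}\log S)$ points. A fixed non-zero polynomial vanishes at only $O(S^d)$ points of $B$, so it cannot vanish at all the remaining ones.
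\end{proof}

The local hypothesis of Proposition \ref{prop:primes} involves every prime, and it need not hold on a given cylinder even if $(\Gamma,f)$ is primitive. The next three sections show how to translate the cylinder so that it does.

\section{Polynomial families inside a thin group}\label{sec:families}

In this section $H\subset\GL_N$ is a connected group defined over $\Q$, and $\Delta\subset H(\Z)$ is a subgroup with the following property:
\begin{equation}\label{eq:unip}
\text{the unipotent elements of $\Delta$ generate a Zariski-dense subgroup of $H$.}
\end{equation}
Codimension always refers to complex points, and the empty set has infinite codimension.

\begin{lem}\label{lem:family}
There is a dominant map $\Phi:\Af^r\to H$, given by polynomials with integer coefficients, such that $\Phi(0)=I$ and $\Phi(\Z^r)\subset\Delta$, and such that the preimage of every closed set of codimension at least two has codimension at least two.
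\end{lem}

\begin{proof}
For a unipotent $u\in\Delta$, the map
\[
x\mapsto u^{N!x}=\sum_{j<N}\binom{N!x}{j}(u-I)^j
\]
is a polynomial with integer coefficients. Its image is a closed connected subgroup of $H$ containing $u$. By \eqref{eq:unip} and \cite[Prop.~2.2]{Bo}, $H$ is a product of finitely many such subgroups. We obtain a surjective map
\[
\phi:\Af^n\to H,\qquad \phi(x_1,\dots,x_n)=u_1^{N!x_1}\cdots u_n^{N!x_n}.
\]
It is a submersion outside a proper closed set $Y\subset\Af^n$. Put $\Phi(x,x')=\phi(x)\phi(x')$. This map is a submersion outside $Y\times Y$, so it preserves the codimension of preimages there. The set $Y\times Y$ itself has codimension at least two.
\end{proof}

The last step is a simple instance of the principle that convolution improves the singularities of a map \cite{GH}. We fix $\Phi$ from now on. The point of the next lemma is that its threshold does not depend on $\gamma$.

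\begin{lem}\label{lem:uniform}
Let $y_0\in\Z^N$, and let $F$ be an integer polynomial that does not vanish identically on $\Delta y_0$. There is a number $p_1$ such that, for every prime $p>p_1$ and every $\gamma\in\Delta$, some $\tau\in\Z^r$ satisfies $p\nmid F(\gamma\Phi(\tau)y_0)$.
\end{lem}

\begin{proof}
Let $L$ be the group of functions on $\Delta y_0$ given by integer polynomials of degree at most $\deg F$. It is free abelian of finite rank, and $\Delta$ acts on it by automorphisms. For large $p$ we have $F\notin pL$, and hence $F\circ\gamma\notin pL$ for all $\gamma\in\Delta$.

The homomorphism $L\to\Z[\tau]$ that sends $P$ to $P(\Phi(\tau)y_0)$ is well defined because $\Phi(\Z^r)\subset\Delta$, and injective because $\Phi$ is dominant. It is therefore injective modulo every large prime. So, for $p$ beyond a bound independent of $\gamma$, the polynomial $F(\gamma\Phi(\tau)y_0)$ is non-zero modulo $p$. If $p$ also exceeds $\deg F\cdot\deg\Phi$, it takes a non-zero value modulo $p$.
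\end{proof}

Finally, we need a qualitative form of Ekedahl's sieve \cite{Ek}. A short proof is given in the Appendix.

\begin{lem}\label{lem:coprime}
Let $A_i,B_i,C_i\in\Z[\tau_1,\dots,\tau_r]$ for $1\le i\le k$, and let $E$ be a non-zero complex polynomial in the same variables. Assume that, for each $i$, the common zeros of $A_i,B_i,C_i$ have codimension at least two. Assume also that no prime $p>p_0$ divides all the values of $C_1\cdots C_k$. Then there is $\tau\in\Z^r$ with $E(\tau)\ne0$ such that, for every $i$, no prime $p>p_0$ divides all three of $A_i(\tau),B_i(\tau),C_i(\tau)$.
\end{lem}

\section{Transversal forms}\label{sec:transversal}

The hypotheses of Proposition \ref{prop:primes} and Lemma \ref{lem:coprime} lead to the following condition.

\begin{defn}\label{def:transversal}
Let $\cC$ be a cylinder and let $\ell_1,\dots,\ell_k$ be linear forms. Define functions on $H$ by $\alpha_i(h)=\ell_i(hz)$ and $\beta_i(h)=\ell_i(hy_d)$. The forms are \emph{transversal} to $\cC$ if
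\begin{enumerate}
\item[(T1)] each $\alpha_i$ is non-zero, and each set $\{\alpha_i=\beta_i=0\}$ has codimension at least two in $H$;
\item[(T2)] the function $\alpha_i\beta_j-\alpha_j\beta_i$ is non-zero whenever $i\ne j$.
\end{enumerate}
\end{defn}

We shall see that transversality is automatic for fundamental groups. We use the fact that the coordinate ring of a simply connected semisimple complex group is a unique factorization domain whose units are the non-zero constants \cite{Po1}.

\begin{lem}\label{lem:irreducible}
Let $\widetilde G$ be a simply connected semisimple complex group. Let $\phi$ be a constant plus a non-zero sum of matrix coefficients of fundamental representations. Then $\phi$ is irreducible in $\CC[\widetilde G]$, and in particular it is not constant.
\end{lem}

\begin{proof}
We use a degree function, which is a form of the filtration in \cite{Po2}. Let $T$ be a maximal torus. Choose an injective homomorphism $\eta$ from the weight lattice to $\R$ that is positive on the positive roots. For $0\ne\theta\in\CC[\widetilde G]$ write
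\[
\theta(gth)=\sum_\chi c_\chi(g,h)\,\chi(t)\qquad(g,h\in\widetilde G,\ t\in T).
\]
The set of weights with $c_\chi\ne0$ is finite, non-empty and invariant under the Weyl group. Let $\deg\theta$ be the element of this set at which $\eta$ is largest. It is dominant, since otherwise a simple reflection would increase $\eta$. As $\CC[\widetilde G\times\widetilde G]$ is a domain, $\deg(\theta\theta')=\deg\theta+\deg\theta'$.

Suppose that $\deg\theta=0$. Every Weyl orbit sums to zero, so $0$ is the only weight that occurs. Then $\theta(gth)=\theta(gh)$, so $\theta$ is invariant under all the conjugates of $T$. These generate $\widetilde G$, and hence $\theta$ is constant.

Now write $\phi(g)=\mathrm{const}+\sum_\omega\tr(B_\omega\pi_\omega(g))$, where $\pi_\omega$ runs over the fundamental representations. Among the $\omega$ with $B_\omega\ne0$, take the one with $\eta(\omega)$ largest. Every weight that occurs for $\phi$ has $\eta\le\eta(\omega)$, and only $\pi_\omega$ contributes to the weight $\omega$. Thus
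\[
c_\omega(g,h)=\tr\big(B_\omega\,\pi_\omega(g)\,\Pi\,\pi_\omega(h)\big),
\]
where $\Pi$ is the projection onto the highest weight line. The operators $\pi_\omega(g)\Pi\pi_\omega(h)$ span all the endomorphisms, so $c_\omega\ne0$ and $\deg\phi=\omega$. A fundamental weight is not a sum of two non-zero dominant weights. Hence one factor in any factorization of $\phi$ is constant.
\end{proof}

\begin{lem}\label{lem:fundamental}
Let $G\subset\GL_N$ be fundamental.
\begin{enumerate}
\item A Zariski-dense subgroup of $G(\Z)$ that contains a unipotent element other than $I$ satisfies \eqref{eq:unip}.
\item If $\ell$ is a non-zero linear form on $\Q^N$ and $0\ne y\in\Q^N$, then $g\mapsto\ell(gy)$ is irreducible in $\CC[\widetilde G]$.
\item The algebra $\cA$ is simple. If $\ell$ is a non-zero linear form on $\cA$ and $Y\in\cA$ has rank at least two, then $(g,h)\mapsto\ell(gYh)$ is irreducible in $\CC[\widetilde G\times\widetilde G]$.
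\end{enumerate}
\end{lem}

\begin{proof}
(1) The constituents of $\CC^N$ are Galois conjugate, and each is non-trivial on exactly one simple factor of $G$. Every factor acts non-trivially on some constituent. So the Galois group permutes the factors transitively, and $G$ has no proper infinite normal subgroup defined over $\Q$. The Zariski closure of the group generated by the unipotent elements is an infinite normal subgroup defined over $\Q$, so it equals $G$.

(2) The function is non-zero because $Gy$ spans $\CC^N$. Now apply Lemma \ref{lem:irreducible}.

(3) The algebra $\cA$ has a faithful irreducible module, so it is simple. The form $\tr(XX')$ is non-degenerate on $\cA$, because its radical is an ideal not containing $I$. Write $\ell(X)=\tr(BX)$ with $0\ne B\in\cA$. The bilinear form
\begin{equation}\label{eq:bilinear}
(X,X')\mapsto\ell(XYX')=\tr(BXYX')
\end{equation}
on $\cA$ then has rank $\dim B\cA Y$. Choose a rational row vector $\xi$ with $\xi B\ne0$. By irreducibility, $\xi B\cA$ consists of all rational row vectors, so $\xi B\cA Y$ is the row space of $Y$. Hence \eqref{eq:bilinear} has rank at least $\rank Y\ge2$. In particular $\ell(gYh)$ is non-zero, and by Lemma \ref{lem:irreducible} it is not constant.

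Suppose that $\ell(gYh)=\theta(g,h)\theta'(g,h)$ with neither factor constant. For generic $h$ the left side is irreducible as a function of $g$, by Lemma \ref{lem:irreducible}. So one of $\theta(\cdot,h)$ and $\theta'(\cdot,h)$ is constant. Each alternative is a closed condition on $h$, and therefore one of the factors, say $\theta'$, does not depend on $g$ at all. In the same way one factor does not depend on $h$, and this must be $\theta$. Thus $\ell(gYh)=\theta(g)\theta'(h)$. Since $G$ spans $\cA\otimes\CC$, the form \eqref{eq:bilinear} has rank one, a contradiction.
\end{proof}

\begin{prop}\label{prop:transversal}
Let $H$ be a connected semisimple group over $\Q$ with simply connected cover $\widetilde H$, and let $V$ be a $\Q$-irreducible subrepresentation containing the leading plane of a cylinder $\cC$. Suppose that this plane has a rational basis $y,y'$ such that $h\mapsto\ell(hy)$ and $h\mapsto\ell(hy')$ are irreducible in $\CC[\widetilde H]$ for every non-zero rational linear form $\ell$ on $V$. Then any rational forms $\ell_1,\dots,\ell_k$ that are non-zero and pairwise non-proportional on $V$ are transversal to $\cC$.
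\end{prop}

\begin{proof}
Since $V$ is irreducible, $h\mapsto\ell(hv)$ is non-zero whenever $\ell$ and $v$ are rational and non-zero. In particular $\alpha_i\ne0$. The other conditions do not depend on the basis of the leading plane, and they may be checked on $\widetilde H$.

Put $\theta_i(h)=\ell_i(hy)$ and $\theta'_i(h)=\ell_i(hy')$. These functions are defined over $\Q$, so a constant of proportionality between two of them would be rational. For rational $\lambda$ and $j\ne i$, neither $\ell_i(h(y-\lambda y'))$ nor $(\ell_i-\lambda\ell_j)(hy)$ vanishes identically. Hence the prime element $\theta_i$ is associated with neither $\theta'_i$ nor $\theta_j$. It follows that $\{\theta_i=\theta_i'=0\}$ has codimension at least two. It also follows that $\theta_i$ does not divide $\theta_j\theta_i'$, so $\theta_i\theta_j'-\theta_j\theta_i'\ne0$.
\end{proof}

\section{Removing the local obstructions: Main Theorem}\label{sec:main}

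We can now formulate the criterion from which all our results follow.

\begin{mainthm}\label{thm:criterion}
Let $H$ and $\Delta$ be as in Section \ref{sec:families}, and let $\cC$ be a cylinder of degree $d$ with $\cC(0,0)=y_0$. Let $f=cf_1\cdots f_k$, where $c\in\Q^\times$ and the $f_i$ are integral affine forms whose linear parts are transversal to $\cC$. Assume that $f$ is integral on $\Delta y_0$ and takes there a value coprime to any given positive integer.

Then there are positive integers $m_i$ with $|c|\,m_1\cdots m_k=1$, and a Zariski-dense set of elements $\delta\in\Delta$, for each of which the set
\[
\{(s,t)\in\Z^2:\ f_i(\delta\,\cC(s,t))/m_i\ \text{is prime for every } i\}
\]
is Zariski-dense in $\Af^2$. If $d=1$ and an integer $n\ge1$ is given, this remains true with the added requirement $\gcd(1+ns,t)=1$.
\end{mainthm}

\begin{proof}
\emph{Step 1: the small primes.} Let $p_1$ be given by Lemma \ref{lem:uniform} for $F=f_1\cdots f_k$. Choose $p_0\ge\max(p_1,kd+2)$ larger than every prime factor of the numerator and denominator of $c$. Let $Q$ be the product of the primes up to $p_0$, and choose $\gamma\in\Delta$ with $\gcd(f(\gamma y_0),Q)=1$.

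Let $m_i$ be the largest positive divisor of the non-zero integer $f_i(\gamma y_0)$ that has no prime factor above $p_0$. Comparing valuations at each prime gives $|c|\,m_1\cdots m_k=1$. Put $M=Qm_1\cdots m_k$.

\emph{Step 2: the large primes.} Put $\delta(\tau)=\gamma\Phi(M\tau)$. For integral $\tau$ this lies in $\Delta$ and is congruent to $\gamma$ modulo $M$. Consider the integer polynomials
\[
A_i(\tau)=\alpha_i(\delta(\tau)),\qquad B_i(\tau)=\beta_i(\delta(\tau)),\qquad C_i(\tau)=f_i(\delta(\tau)y_0).
\]
By (T1) and Lemma \ref{lem:family}, the common zeros of $A_i$ and $B_i$ have codimension at least two. A prime $p>p_0$ does not divide $M$, so by Lemma \ref{lem:uniform} it does not divide all the values of $C_1\cdots C_k$.

Let $R$ be an arbitrary non-zero regular function on $H$. By transversality, the function
\begin{equation}\label{eq:generic}
R\cdot\prod_i\alpha_i\cdot\prod_{i<j}(\alpha_i\beta_j-\alpha_j\beta_i)
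\end{equation}
is non-zero, and so is its composition $E$ with the dominant map $\tau\mapsto\delta(\tau)$. Lemma \ref{lem:coprime} now gives an element $\delta=\delta(\tau)$ of $\Delta$ at which \eqref{eq:generic} does not vanish, and such that
\begin{equation}\label{eq:gcd}
\gcd\big(\alpha_i(\delta),\beta_i(\delta),f_i(\delta y_0)\big)\ \text{has no prime factor above $p_0$, for every $i$.}
\end{equation}
As $R$ was arbitrary, the elements obtained in this way are Zariski-dense in $H$. We fix one of them.

\emph{Step 3: primes on the translated cylinder.} Let
\[
\psi_i(s,t)=f_i\big(\delta\,\cC(Ms,Mt)\big)/m_i .
\]
The non-constant coefficients of $\psi_i$ are multiples of $M/m_i$. Its constant term is an integer congruent to $f_i(\gamma y_0)/m_i$ modulo $Q$, because $\delta\equiv\gamma\pmod M$. The coefficients of $t$ and $s^d$ are
\[
a_i=M\alpha_i(\delta)/m_i,\qquad b_i=M^d\beta_i(\delta)/m_i .
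\]
Since \eqref{eq:generic} does not vanish at $\delta$, we have $a_i\ne0$ and $a_ib_j\ne a_jb_i$ for $i\neq j$.

A prime $p\le p_0$ does not divide $\psi_1\cdots\psi_k$ at $(0,0)$. Modulo a prime $p>p_0$, each $\psi_i$ is a non-zero polynomial by \eqref{eq:gcd}. The product is then non-zero and has degree less than $p$, so it takes a non-zero value modulo $p$. Proposition \ref{prop:primes} therefore applies, and proves the first assertion.

\emph{Step 4: the added requirement.} Let $d=1$. Choose distinct non-zero integers $j_1,j_2$ such that $j_1b_i\ne a_i$ and $j_2b_i\ne a_i$ for all $i$, and adjoin the forms
\[
\psi_{k+1}=1+nM(s+j_1t),\qquad\psi_{k+2}=1+nM(s+j_2t).
\]
Both have constant term $1$, and $p_0\ge k+2$, so Step 3 applies to the enlarged system. After discarding the lines $\psi_{k+1}=\pm\psi_{k+2}$, we have a Zariski-dense set of points at which all $k+2$ forms are prime and the last two are coprime. Any common divisor of $1+nMs$ and $Mt$ divides both of these, so $\gcd(1+nMs,Mt)=1$.
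\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $u,w\in\Gamma$ be a cusp pair, and put $X=\log u$ and $Z=\log w=w-I$. Since $uZ=Z$ and $Z^2=0$, we have $u^sw^t=u^s+tZ$. Let $d\ge1$ be the largest integer with $X^d\notin\Q Z$. Then
\[
u^s=\sum_{j\le d}\frac{s^jX^j}{j!}+P(s)Z
\]
for some $P\in\Q[s]$ with $P(0)=0$. Choose an integer $e\ge1$ such that $P(es)$ has integer coefficients and all the matrices $(eX)^j/j!$ are integral. Then
\[
\cC(s,t)=u^{es}w^{t-P(es)}=\sum_{j\le d}s^j\frac{(eX)^j}{j!}+tZ
\]
is a cylinder in $\mathrm{Mat}_N(\Z)$, with $\cC(0,0)=I$ and $\cC(\Z^2)\subset\Gamma$.

Let $G\times G$ act on $\mathrm{Mat}_N$ by $(g,h)\cdot Y=gYh^{-1}$, and let $H$ and $\Delta$ be the images of $G\times G$ and $\Gamma\times\Gamma$ in $\GL_{N^2}$. The $\Delta$-orbit of $I$ is $\Gamma$, and \eqref{eq:unip} holds by Lemma \ref{lem:fundamental}(1).

The simple algebra $\cA$ is a $\Q$-irreducible representation of $H$ containing the leading plane of $\cC$. As $Z$ has rank at least two, so does $X^d+jZ$ for a large integer $j$, and these two matrices are a basis of the leading plane. By Lemma \ref{lem:fundamental}(3) and Proposition \ref{prop:transversal}, the linear parts of the $f_i$ are transversal to $\cC$.

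We may thus apply Theorem \ref{thm:criterion}. Let $\Sigma$ be the set of $\gamma\in\Gamma$ for which every $f_i(\gamma)/m_i$ is prime. For a Zariski-dense set of $\delta\in\Delta$, the closure of $\Sigma$ contains the surface $\delta\cdot\cC(\Af^2)$, and in particular the point $\delta\cdot I$. Hence $\Sigma$ is Zariski-dense in $G$, and $r_0(\Gamma,f)\le k$.

For the reverse inequality, let $b$ be the denominator of $c$, so that $\prod_if_i(\gamma)$ divides $bf(\gamma)$. If $f(\gamma)$ has fewer than $k$ prime factors, then some $f_i(\gamma)$ divides $b$. No $f_i$ is constant on $G$, by Lemma \ref{lem:irreducible}. So these elements $\gamma$ lie in finitely many proper subvarieties.
\end{proof}

\section{Thin subgroups of \texorpdfstring{$\Sp_4(\Z)$ and $\SL_4(\Z)$}{Sp(4,Z) and SL(4,Z)}}

We keep the notation \eqref{eq:gens}, and write $\Gamma=\langle u_1,u_2,v_1\rangle$ and $\Gamma'=\langle u_1,u_2,v_1,v_2\rangle$. The matrices $S_1,S_2,T_1$ are symmetric, so $\Gamma\subset\Sp_4(\Z)$.

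\begin{lem}\label{lem:thin}
$\Gamma$ is thin in $\Sp_4(\Z)$, and $\Gamma'$ is thin in $\SL_4(\Z)$.
\end{lem}

\begin{proof}
Put $E(S)=\sm0S00$ and $F(T)=\sm00T0$. Then
\[
[[E(S),F(T)],E(S)]=2E(STS),\qquad[[E(S),F(T)],F(T)]=-2F(TST).
\]
The Lie algebra of the Zariski closure of $\Gamma$ contains $E(S_1)$, $E(S_2)$ and $F(T_1)$. By the first identity it contains $E(S_1T_1S_1)=E(T_1)$, and hence $E(S)$ for every symmetric $S$. By the second it contains $F(T_1ST_1)$, and hence $F(T)$ for every symmetric $T$. These matrices generate $\mathfrak{sp}_4$, so $\Gamma$ is Zariski-dense in $\Sp_4$. The $\mathfrak{sp}_4$-module $\mathfrak{sl}_4/\mathfrak{sp}_4$ is irreducible and $F(T_2)\notin\mathfrak{sp}_4$, so $\Gamma'$ is Zariski-dense in $\SL_4$.

For $x\in\R^2$ and a non-zero $(s,t)\in\Z^2$, the Euclidean norm satisfies
\[
|(sS_1+tS_2)x|\ge|x|,\qquad|(sT_1+tT_2)x|\ge|x| .
\]
Write vectors of $\R^4$ as pairs $(x,y)$. Since $n\ge2$, every non-trivial element of $\langle u_1,u_2\rangle$ maps $\{|x|<|y|\}$ into $\{|x|>|y|\}$, and every non-trivial element of $\langle v_1,v_2\rangle$ does the opposite. By the ping-pong lemma, $\Gamma\cong\Z^2*\Z$ and $\Gamma'\cong\Z^2*\Z^2$. Subgroups of finite index in $\Sp_4(\Z)$ and $\SL_4(\Z)$ have property (T), and hence finite abelianization. So $\Gamma$ and $\Gamma'$ have infinite index.
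\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sp4}]
The groups $\Sp_4$ and $\SL_4$ are fundamental in their standard representations, and $u_1,u_2$ is a cusp pair. By Lemma \ref{lem:thin}, Theorem \ref{thm:general} applies. For the last assertion, let $f_1(g),\dots,f_4(g)$ be the coordinates of $g\cdot(1,1,1,1)$. These forms are linearly independent on $\cA=\mathrm{Mat}_4(\Q)$, and their product is primitive because it equals $1$ at the identity.
\end{proof}

\section{Kleinian groups and the Apollonian group}

In this section $G=\Res_{K/\Q}\SL_2$, acting on $K^2\cong\Q^N$ with $N=2[K:\Q]$. The group $\SL_2(K)$ is transitive on the non-zero vectors, and $\CC^N$ is the sum of the standard representations of the factors $\SL_2(\CC)$. So $G$ is fundamental. Here $\cA=\mathrm{Mat}_2(K)$.

\subsection{Cusps of rank two}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
Let $U\subset\Gamma$ be a non-cyclic unipotent subgroup. It is conjugate over $K$ to a group of upper triangular matrices, so $(u-I)(w-I)=0$ for all $u,w\in U$. The map $u\mapsto u-I=\log u$ embeds $U$ in the lattice $\mathrm{Mat}_2(\cO_K)$. As $U$ is not cyclic, it has two elements $u,w$ whose logarithms are linearly independent over $\Q$. In particular $K\ne\Q$. As an endomorphism of $\Q^N$, the matrix $w-I$ has rank $[K:\Q]\ge2$. So $u,w$ is a cusp pair, and Theorem \ref{thm:general} applies.
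\end{proof}

\begin{example}\label{ex:knots}
The group of a hyperbolic two-bridge knot is generated by $\sm1101$ and $\sm10\alpha1$ for an algebraic integer $\alpha$ \cite{Ri}. Let $K=\Q(\alpha)$. The matrices $\sm0100$ and $\sm00\alpha0$ generate $\mathfrak{sl}_2(K)$ as a Lie algebra over $\Q$, so the group is Zariski-dense in $G$. The cusp of the knot complement gives a unipotent subgroup of rank two, and Theorem \ref{thm:klein} applies.

A discrete subgroup of $\SL_2(\CC)$ has no unipotent subgroup of rank three, so the group is thin when $[K:\Q]\ge3$. Otherwise the knot is arithmetic, which happens only for the figure-eight knot \cite{Re}.
\end{example}

\subsection{Groups containing a modular subgroup}

\begin{proof}[Proof of Theorem \ref{thm:apollonian}]
Choose $n$ such that $\Gamma$ contains the principal congruence subgroup $\Gamma(n)$ of $\SL_2(\Z)$. Regard the $f_i$ as forms on $\cO_K^2$, and consider the cylinder $\cC(s,t)=(1+ns,\,nt)$ of degree one through $y_0=(1,0)$. By Lemma \ref{lem:fundamental}(2) and Proposition \ref{prop:transversal}, the linear parts of the $f_i$ are transversal to $\cC$. By Lemma \ref{lem:fundamental}(1), we may apply Theorem \ref{thm:criterion} with $H=G$ and $\Delta=\Gamma$, including the requirement $\gcd(1+ns,t)=1$. Under this requirement $\cC(s,t)$ is the first column of an element of $\Gamma(n)$.

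Let $\delta$ be one of the elements that the theorem provides. Consider the set of $\sigma\in\Gamma(n)$ for which every $f_i(\delta\sigma y_0)/m_i$ is prime. Its first columns are Zariski-dense in $\Af^2$, and it is stable under right multiplication by $\sm1n01$. So it is Zariski-dense in $\SL_2$. It follows that $\delta$ lies in the closure of the set of $\gamma\in\Gamma$ for which every $f_i(\gamma y_0)/m_i$ is prime. The elements $\delta$ are Zariski-dense in $G$, and therefore so is this set. The inequality $r_0\ge k$ follows as in the proof of Theorem \ref{thm:general}.
\end{proof}

\begin{example}\label{ex:apollonian}
Up to conjugation and sign, the spin cover of the orientation-preserving Apollonian group is the thin subgroup of $\SL_2(\Z[i])$ generated by
\[
\sm1401,\qquad\sm1011,\qquad\sm{1+2i}41{1-2i};
\]
see Varj\'u's appendix to \cite{BK2}. The first two matrices generate a group containing $\Gamma(4)$, so Theorem \ref{thm:apollonian} applies.
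\end{example}

\section{Real and complex hyperbolic groups}

In both cases of Theorem \ref{thm:hyp}, the signature condition shows that the form has Witt index at most one over $F$. The proper parabolic subgroups defined over $F$ are therefore the stabilizers of isotropic lines. Every non-trivial unipotent group of $F$-points lies in the unipotent radical of such a stabilizer \cite{BT}.

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
It suffices to check that $G$ is fundamental and that $\Gamma$ contains a cusp pair.

\emph{Case 1.} Over $\CC$, the even Clifford algebra is a sum of spin or half-spin representations of the simple factors. These are fundamental and have dimension at least four. So $G$ is fundamental and $N\ge4$.

The map $\Res_{F/\Q}\Spin(q)\to G$ is an isogeny, so the given unipotent subgroup lifts to a unipotent subgroup of $\Spin(q)(F)$. The lift lies in $\{1+ea: a\perp e\}$ for some isotropic vector $e$. Since $e^2=0$ and $ae=-ea$, we have $(ea)(ea')=0$ for all $a,a'\perp e$. As in the proof of Theorem \ref{thm:klein}, we find $u,w\in\Gamma$ with independent logarithms such that $(u-I)(w-I)=(w-I)^2=0$.

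It remains to bound the rank of $Z=w-I=ea$. The vector $a$ is not a multiple of $e$, and the Witt index is one, so $q(a)\ne0$. Choose an isotropic vector $e'\perp a$ with $ee'+e'e=1$, and put $Z'=ae'/q(a)$. Then $1+Z'\in\Spin(q)(F)$, so $Z'$ acts on $\Q^N$. Moreover
\[
ZZ'+Z'Z=ee'+e'e=1 .
\]
Hence $\rank Z\ge N/2\ge2$, and $u,w$ is a cusp pair.

\emph{Case 2.} The constituents of $E^{n+1}\otimes_\Q\CC$ are the standard representations of the factors $\SL_{n+1}(\CC)$ and their duals. They are fundamental, and pairwise non-isomorphic because $n\ge2$. They are indexed by the embeddings of $E$, which the Galois group permutes transitively. So $G$ is fundamental.

The given unipotent subgroup lies in the Heisenberg group attached to an isotropic vector $e$. Choose two elements $u,u'$ of it that do not commute, and let $w$ be their commutator. Then $w$ is central in the Heisenberg group and has the form
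\[
w(x)=x+\lambda\,h(x,e)\,e,\qquad\lambda\ne0 .
\]
The image of $w-I$ is $Ee$. It has dimension at least two over $\Q$, and both $u$ and $w$ fix it pointwise. Since $u$ is not central, $\log u$ is not a multiple of $\log w$. So $u,w$ is a cusp pair.
\end{proof}

\begin{example}
The Soddy group is a thin subgroup of an integral orthogonal group of signature $(4,1)$ \cite{Ko}. The stabilizer of two tangent spheres in the packing contains a unipotent subgroup of rank two. So Case 1 applies to the preimage of the Soddy group in the integral spin group.
\end{example}

\begin{example}
A non-uniform lattice in $\SU(n,1)$ with $n\ge2$ contains a lattice of the Heisenberg group. So Case 2 applies to every such lattice that is contained in $G(\Z)$ and Zariski-dense in $G$. After passing to subgroups of finite index, this includes the non-uniform lattices of Deligne and Mostow \cite{DM}, of which the non-arithmetic ones are thin \cite{Sa2}. In these groups the cylinder has degree two.
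\end{example}

\appendix

\section{Appendix: Proof of Lemma \ref{lem:coprime}}

The idea is to restrict to a line that misses the common zeros. On such a line only finitely many primes can cause trouble.

\begin{proof}
Write $C=C_1\cdots C_k$. Let $Y\subset\CC^r$ be the union over $i$ of the sets of common zeros of $A_i,B_i,C_i$. Choose $a\in\Z^r$ with $C(a)E(a)\ne0$, so that $a\notin Y$.

Only finitely many primes $p>p_0$ divide $C(a)$. For each of them choose a residue class of $b\in\Z^r$ modulo $p$ on which $p\nmid C(a+b)$. By the Chinese Remainder Theorem, the vectors $b$ lying in all these classes are Zariski-dense. On the other hand, the vectors $b$ for which the line $a+\CC b$ meets $Y$ lie in the cone over $Y-a$, which has dimension at most $r-1$. So we can fix $b\in\Z^r$ with the following two properties:
\begin{enumerate}
\item the line $a+\CC b$ does not meet $Y$;
\item no prime $p>p_0$ divides both $C(a)$ and $C(a+b)$.
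\end{enumerate}

By the first property, the polynomials $A_i(a+xb)$, $B_i(a+xb)$ and $C_i(a+xb)$ have no common complex root. The ideal they generate in $\Z[x]$ therefore contains a non-zero integer $D_i$.

By the second property and the Chinese Remainder Theorem, there is an arithmetic progression of integers $x$ on which $C(a+xb)$ is not divisible by any prime factor $p>p_0$ of $D_1\cdots D_k$. Since $E(a)\ne0$, we can choose $x$ in this progression with $E(a+xb)\ne0$. Put $\tau=a+xb$. A prime $p>p_0$ dividing $A_i(\tau)$, $B_i(\tau)$ and $C_i(\tau)$ would divide both $D_i$ and $C(\tau)$, which the choice of $x$ excludes.
\end{proof}

\begin{thebibliography}{MTW}

\bibitem[Bo]{Bo} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.

\bibitem[BT]{BT} A. Borel and J. Tits, \'El\'ements unipotents et sous-groupes paraboliques de groupes r\'eductifs I, \emph{Invent. Math.} 12 (1971).

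\bibitem[BGS]{BGS} J. Bourgain, A. Gamburd and P. Sarnak, Affine linear sieve, expanders, and sum-product, \emph{Invent. Math.} 179 (2010).

\bibitem[BK1]{BK1} J. Bourgain and A. Kontorovich, On representations of integers in thin subgroups of $\SL_2(\Z)$, \emph{Geom. Funct. Anal.} 20 (2010).

\bibitem[BK2]{BK2} J. Bourgain and A. Kontorovich, On the local-global conjecture for integral Apollonian gaskets, with an appendix by P. Varj\'u, \emph{Invent. Math.} 196 (2014).

\bibitem[DM]{DM} P. Deligne and G. D. Mostow, Monodromy of hypergeometric functions and non-lattice integral monodromy, \emph{Publ. Math. IH\'ES} 63 (1986).

\bibitem[Ek]{Ek} T. Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} 40 (1991).

\bibitem[FI]{FI} J. Friedlander and H. Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc., 2010.

\bibitem[FSZ]{FSZ} E. Fuchs, K. Stange and X. Zhang, Local-global principles in circle packings, \emph{Compos. Math.} 155 (2019).

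\bibitem[GH]{GH} I. Glazer and Y. Hendel, On singularity properties of convolutions of algebraic morphisms, \emph{Selecta Math.} 25 (2019).

\bibitem[GT1]{GT1} B. Green and T. Tao, Linear equations in primes, \emph{Ann. of Math.} 171 (2010).

\bibitem[GT2]{GT2} B. Green and T. Tao, The M\"obius function is strongly orthogonal to nilsequences, \emph{Ann. of Math.} 175 (2012).

\bibitem[GTZ]{GTZ} B. Green, T. Tao and T. Ziegler, An inverse theorem for the Gowers $U^{s+1}[N]$-norm, \emph{Ann. of Math.} 176 (2012).

\bibitem[HN]{HN} T. Horesh and A. Nevo, Prime points in orbits: some instances of the Bourgain--Gamburd--Sarnak conjecture, arXiv:1707.04746.

\bibitem[Ko]{Ko} A. Kontorovich, The local-global principle for integral Soddy sphere packings, \emph{J. Mod. Dyn.} 15 (2019).

\bibitem[KO]{KO} A. Kontorovich and H. Oh, Almost prime Pythagorean triples in thin orbits, \emph{J. Reine Angew. Math.} 667 (2012).

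\bibitem[Le]{Le} J. Leng, Efficient equidistribution of nilsequences, arXiv:2312.10772.

\bibitem[LSS]{LSS} J. Leng, A. Sah and M. Sawhney, Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm, arXiv:2402.17995.

\bibitem[MTW]{MTW} L. Matthiesen, J. Ter\"av\"ainen and M. Wang, Quantitative asymptotics for polynomial patterns in the primes, arXiv:2405.12190 (version of November 2026).

\bibitem[MO]{MO} A. Mohammadi and H. Oh, Matrix coefficients, counting and primes for orbits of geometrically finite groups, \emph{J. Eur. Math. Soc.} 17 (2015).

\bibitem[NS]{NS} A. Nevo and P. Sarnak, Prime and almost prime integral points on principal homogeneous spaces, \emph{Acta Math.} 205 (2010).

\bibitem[Pe]{Pe} S. Peluse, Bounds for sets with no polynomial progressions, \emph{Forum Math. Pi} 8 (2020).

\bibitem[Po1]{Po1} V. L. Popov, Picard groups of homogeneous spaces of linear algebraic groups and one-dimensional homogeneous vector bundles, \emph{Math. USSR Izv.} 8 (1974).

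\bibitem[Po2]{Po2} V. L. Popov, Contraction of the actions of reductive algebraic groups, \emph{Mat. Sb.} 130 (1986).

\bibitem[Re]{Re} A. W. Reid, Arithmeticity of knot complements, \emph{J. London Math. Soc.} 43 (1991).

\bibitem[Ri]{Ri} R. Riley, Parabolic representations of knot groups I, \emph{Proc. London Math. Soc.} 24 (1972).

\bibitem[SGS]{SGS} A. Salehi Golsefidy and P. Sarnak, The affine sieve, \emph{J. Amer. Math. Soc.} 26 (2013).

\bibitem[Sk]{Sk} P. Sarkar, Generalization of Selberg's $3/16$ theorem for geometrically finite thin subgroups of $\mathrm{SO}(n,1)$, arXiv:2606.18674.

\bibitem[Sa1]{Sa1} P. Sarnak, Integral Apollonian packings, \emph{Amer. Math. Monthly} 118 (2011).

\bibitem[Sa2]{Sa2} P. Sarnak, Notes on thin matrix groups, in \emph{Thin Groups and Superstrong Approximation}, MSRI Publ. 61, 2014.

\bibitem[TT]{TT} T. Tao and J. Ter\"av\"ainen, Quantitative bounds for Gowers uniformity of the M\"obius and von Mangoldt functions, \emph{J. Eur. Math. Soc.} 27 (2025).

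\bibitem[TZ]{TZ} T. Tao and T. Ziegler, Polynomial patterns in the primes, \emph{Forum Math. Pi} 6 (2018).

\end{thebibliography}

\end{document}
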